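\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{int}

\begin{document}
\title{Standing waves for elliptic systems with critical growth in dimension four: the repulsive case without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
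\maketitle

\begin{abstract}
We study the critical system
\[
\begin{cases}
-\Delta u+(V_1(x)+\lambda)u=\mu_1u^3+\beta uv^2, & x\in\R^4,\\
-\Delta v+(V_2(x)+\lambda)v=\mu_2v^3+\beta vu^2, & x\in\R^4,
\end{cases}
\]
with $\mu_1,\mu_2>0$ and nonnegative potentials. We find all the couplings for which positive solutions exist, for small $\lambda>0$, whatever the size and shape of the potentials: they are the nonzero $\beta$ outside the closed interval with endpoints $\mu_1,\mu_2$. The number of solutions is then unbounded as $\lambda\to0$. This holds for all nonzero pairs of bounded potentials of order $|x|^{-4}$ at infinity, and for generic pairs in $L^2$. It answers a question of Guo, Li, Luo and Molle on the range $\beta<\min\{\mu_1,\mu_2\}$. The same method gives infinitely many positive solutions of the cubic competitive Yamabe system on every closed four-manifold with positive Yamabe invariant, and of the strongly repulsive Brezis--Nirenberg system in every smooth bounded domain of $\R^4$. No symmetry or nondegeneracy is assumed.
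\end{abstract}

\noindent{\it Keywords:} Competitive system, Critical growth, Positive solution, Yamabe system, \L ojasiewicz inequality.\\
{\bf 2020 Mathematics Subject Classification}: 35B33, 35J47, 35J50, 58E05, 58J05.

\section{Introduction and main results}

This paper is concerned with positive solutions of
\begin{equation}\label{S}
\begin{cases}
-\Delta u+(V_1(x)+\lambda)u=\mu_1u^3+\beta uv^2, & x\in\R^4,\\
-\Delta v+(V_2(x)+\lambda)v=\mu_2v^3+\beta vu^2, & x\in\R^4,
\end{cases}
\end{equation}
where $\mu_1,\mu_2>0$, $\lambda\ge0$ and $\beta\in\R$. A solution gives a standing wave $(e^{i\lambda t}u,e^{i\lambda t}v)$ of two coupled Gross--Pitaevskii equations. Such equations model binary Bose--Einstein condensates, whose components attract each other if $\beta>0$ and repel each other if $\beta<0$. In dimension four all the cubic terms have critical growth. We take $u,v\in H^1(\R^4)$ if $\lambda>0$ and $u,v\in D^{1,2}(\R^4)$ if $\lambda=0$. A solution is \emph{positive} if all its components are positive almost everywhere.

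The usual hypotheses on the potentials are

\smallskip
\noindent$(A_1)$ \ $V_1,V_2\ge0$ and $V_1+V_2\not\equiv0$;

\noindent$(A_2)$ \ $V_1,V_2\in L^2(\R^4)$.
\smallskip

\noindent Solutions must then be sought above the ground state level. For one equation, Benci and Cerami \cite{BC} found a positive solution when the potential is small. For $\beta>\max\{\mu_1,\mu_2\}$, Liu and Liu \cite{LL} extended this to \eqref{S} with $\lambda=0$. In the same range of $\beta$, Guo, Li, Luo and Molle \cite{GLLM} obtained one solution for small $\lambda>0$, and a second one for small potentials. These proofs recover compactness from the classification of the positive solutions of the limit system, where $V_1=V_2=\lambda=0$. The authors of \cite{GLLM} ask for an existence result when $\beta<\min\{\mu_1,\mu_2\}$.

For $\beta<0$ no such classification is available. The limit system has non-synchronized positive solutions, found with the help of symmetries by Clapp and Pistoia \cite{CP}, Clapp and Szulkin \cite{CS}, and, for small $|\beta|$, Chen, Medina and Pistoia \cite{CMP}. See \cite{GLW,CDMP} for other dimensions and \cite{SS} for a variable coupling. The levels at which the Palais--Smale condition fails are therefore unknown.

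Our first result determines the admissible couplings. We shall use the condition

\smallskip
\noindent$(A_2')$ \ $V_j(x)\le C(1+|x|)^{-4}$ for $j=1,2$ and some $C>0$,
\smallskip

\noindent which says that the potentials are bounded after stereographic projection.

\begin{thm}\label{T1}
Let $\mu_1,\mu_2>0$ and $\mathcal B=\{0\}\cup[\min\{\mu_1,\mu_2\},\max\{\mu_1,\mu_2\}]$.
\begin{itemize}
\item[$a)$] Let $\beta\notin\mathcal B$ and assume $(A_1)$ and $(A_2')$. Then \eqref{S} has infinitely many positive solutions for $\lambda=0$. For every $n$ there is $\lambda_n>0$ such that \eqref{S} has at least $n$ positive solutions for all $\lambda\in(0,\lambda_n)$.
\item[$b)$] If $\beta\notin\mathcal B$, the conclusions of $a)$ also hold for $(V_1,V_2)$ in a dense $G_\delta$ subset of the cone of nonnegative pairs in $L^2(\R^4)\times L^2(\R^4)$.
\item[$c)$] If $\beta\in\mathcal B$, there are potentials satisfying $(A_1)$ and $(A_2')$ for which \eqref{S} has no positive solution for any $\lambda>0$.
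\end{itemize}
\end{thm}

The proof takes place on $S^4$ and uses none of its symmetries. It applies to
\begin{equation}\label{SM}
-\Delta_g w_i+h_iw_i=\sum_{l=1}^m\beta_{il}w_l^2w_i\quad\text{in }M,\qquad i=1,\dots,m,
\end{equation}
on any closed four-manifold $(M,g)$. Let $S_g$ be the scalar curvature. When $h_i=S_g/6$ and $\beta_{il}<0$ for $i\ne l$, this is the competitive Yamabe system. Clapp, Pistoia and Tavares \cite{CPT} found least energy solutions of competitive Yamabe systems in dimension three and in dimensions at least nine, under conditions on the manifold and the exponents. Manifolds with symmetries are treated in \cite{CP2}. To our knowledge, even the existence of one positive solution on a general four-manifold was open.

\begin{thm}\label{T2}
Let $(M,g)$ be a closed connected Riemannian four-manifold and $m\ge2$. Let $h_i\in C(M)$ with $-\Delta_g+h_i$ coercive, $\beta_{ii}>0$, and $\beta_{il}=\beta_{li}<0$ for $i\ne l$. Suppose that
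\begin{equation}\label{touch}
\max_M\,(h_i-S_g/6)\ge0\quad\text{for all but at most one }i.
\end{equation}
Then \eqref{SM} has a sequence of positive solutions with energies tending to infinity. In particular, this holds for the cubic competitive Yamabe system on every closed four-manifold with positive Yamabe invariant.

If $m=2$ and \eqref{touch} fails, the conclusion still holds for all sufficiently negative $\beta_{12}$.
\end{thm}

Finally, consider the system with constant coefficients
\begin{equation}\label{SD}
-\Delta u+\lambda_1u=\mu_1u^3+\beta uv^2,\qquad -\Delta v+\lambda_2v=\mu_2v^3+\beta vu^2,\qquad u,v\in H^1_0(\Omega),
\end{equation}
in a smooth bounded domain $\Omega\subset\R^4$ with first eigenvalue $\lambda_1(\Omega)$. For $\beta<0$ and $\lambda_1,\lambda_2\in(-\lambda_1(\Omega),0)$, Chen and Zou \cite{CZ} found a positive least energy solution. Concentrating solutions for small $|\lambda_j|$ are built in \cite{PT}. In dimensions at most three, Dancer, Wei and Weth \cite{DWW} obtained infinitely many positive solutions under strong repulsion, using the symmetry $u\leftrightarrow v$ of the case $\mu_1=\mu_2$, $\lambda_1=\lambda_2$. In the critical dimension this symmetry is not needed.

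\begin{thm}\label{T3}
Let $\mu_1,\mu_2>0$ and $\lambda_1,\lambda_2\in(-\lambda_1(\Omega),0)$. There is $\kappa=\kappa(\Omega,\lambda_1,\mu_1)>0$ such that, for every $\beta<\kappa\lambda_2$, system \eqref{SD} has a sequence of positive solutions with energies tending to infinity.
\end{thm}

All three theorems follow from Theorem \ref{key}, which adds components one at a time. Suppose that some components $u$ have been found. A new component feels the repulsion as a positive potential, proportional to $u^2$. We take it close to a sum of $k$ bubbles of scale about $\eps$. Each bubble costs an energy of order $\eps^2\log(1/\eps)$ and gains at least a multiple of $k\eps^2$ from the others. This creates an energy barrier where $\log(1/\eps)$ is of order $k$, and we perform a min-max over all positions of the bubbles. Since $\eps$ is exponentially small in $k$, the estimates may lose any power of $k$.

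The main difficulty is that $u$ may be degenerate and not isolated, so that the energy of the old components could hide this very small barrier. We assume only that $u$ belongs to a compact critical set with nontrivial local homology, and we separate the two energies by the \L ojasiewicz inequality. The new solutions have the same homological property, so the step can be repeated. The Palais--Smale condition at high levels is never used.

\begin{rem}
Several ideas come from earlier work. That the interaction of many bubbles overcomes their self-energy is the principle of Bahri and Coron \cite{BaC} and Bahri and Brezis \cite{BB}; see Chen and Ma \cite{CM} for a recent advance on one equation. The number of bubbles is used as a large parameter, under symmetry, in \cite{CWY,VW}. Maximization over the positions of many peaks appears in the subcritical works \cite{CPS,AW}. The profile with one regular and one bubbling component is that of \cite{GLW,CMP}. For homological indices of degenerate critical points, see \cite{Da}.
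\end{rem}

\begin{rem}
The main point of Theorem \ref{T1} is the range $\beta<\min\{\mu_1,\mu_2\}$. We do not prove that $a)$ holds for \emph{every} pair satisfying $(A_1)$ and $(A_2)$. The restriction to small $\lambda$ is necessary: for $V_j\in C_c^1(\R^4)$, the Pohozaev identity excludes nonzero solutions as soon as $\lambda+V_j+\frac12x\cdot\nabla V_j>0$ for $j=1,2$.
\end{rem}

Section 2 sets up the variational and homological framework. Section 3 states Theorem \ref{key} and carries out the reduction. Section 4 contains the energy estimates, and Section 5 the proofs of the theorems.

\section{Variational framework}

From now on, $M$ is either a closed connected four-manifold (the \emph{closed case}, $H=H^1(M)$) or a smooth bounded domain of $\R^4$ (the \emph{Dirichlet case}, $H=H_0^1(M)$, $S_g=0$). In \eqref{SM} the matrix $(\beta_{il})$ is symmetric, $h_i\in L^\infty(M)$, and each $-\Delta+h_i$ is coercive. We write $\|\cdot\|$ for the norm of $H$ or its dual, $\|\cdot\|_p$ for the $L^p$ norm, and $\cS$ for the Sobolev constant of $\R^4$. Homology is singular with coefficients in $\mathbb Z_2$, and $F^c=\{F\le c\}$.

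For $I\subset\{1,\dots,m\}$, the subsystem with components in $I$ has energy
\[
E_I(w)=\frac12\sum_{i\in I}\int_M(|\nabla w_i|^2+h_iw_i^2)-\frac14\sum_{i,l\in I}\beta_{il}\int_Mw_i^2w_l^2,\qquad w\in H^I .
\]
This is a continuous polynomial, and its Hessian is a compact perturbation of an isomorphism. Hence the \L ojasiewicz--Simon inequality \cite{Si,FM} applies: near each critical point $w_0$ we have $|E_I(w)-E_I(w_0)|^{1-\theta}\le C\|E_I'(w)\|$ for some $\theta\in(0,\frac12]$.

\begin{defn}
A \emph{reduction} of $E_I$ consists of a finite-dimensional Riemannian manifold $P$, a smooth function $\Phi$ on $P\times H^I$ and a smooth map $P\ni z\mapsto w^z\in H^I$ such that:
\begin{itemize}
\item[(R1)] locally in $z$, $\Phi(z,w)$ is a finite sum $\frac12\sum_r\big(\int_M\zeta_r(z)\cdot w-\eta_r(z)\big)^2$, where $\zeta_r$ and $\eta_r$ are smooth maps into $L^\infty(M)^I$ and $\R$;
\item[(R2)] $w^z$ is a nondegenerate critical point of $E_I+\Phi(z,\cdot)$;
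\item[(R3)] $\Phi\le C|\nabla_z\Phi|^2$ in a neighborhood of each point $(z,w^z)$.
\end{itemize}
The \emph{reduced function} is $F(z)=E_I(w^z)+\Phi(z,w^z)$.
\end{defn}

By (R2),
\begin{equation}\label{env}
\nabla F(z)=(\nabla_z\Phi)(z,w^z).
\end{equation}
Thus, locally, $\|E_I'(w^z)\|=\|\partial_w\Phi\|\le C\Phi^{1/2}\le C|\nabla F(z)|$. So at a critical point $z_0$ of $F$ we have $\Phi=0$, the function $w^{z_0}$ solves the subsystem, and
\begin{equation}\label{Loj}
|F(z)-F(z_0)|^{1-\theta}\le C|\nabla F(z)|\quad\text{for $z$ near $z_0$}.
\end{equation}
By the Brezis--Kato argument \cite{BK} and $L^p$ estimates, $w^z$ is locally bounded in $W^{2,p}$ for all $p<\infty$. Hence $z\mapsto w^z$ is continuous into $C^1(\overline M)$. If $w^{z_0}$ is a positive solution, then $w^z$ is positive for $z$ near $z_0$; in the Dirichlet case this uses Hopf's lemma.

\begin{defn}
A reduction is \emph{essential at level $c$} if the critical set $K$ of $F$ is compact, $F=c$ on $K$, $w^z$ is positive for all $z\in K$, and $H_*(F^c,F^c\setminus K)\ne0$.
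\end{defn}

For $I=\emptyset$ we let $P$ be a point and $F=0$. This reduction is essential at level $0$.

A \emph{block} is a compact set $N\subset P$ of full dimension which is a product of manifolds with corners and convex polytopes. It is locally given by finitely many smooth inequalities $f_r\le0$, and at each boundary point some vector $X$ has $df_r(X)<0$ for all active constraints. We say that $F$ \emph{descends} at $z\in\partial N$ if some $X$ satisfies $dF(X)<0$ and $df_r(X)\le0$ for all active constraints. Once a block is chosen, sublevels and critical points are taken in it.

\begin{lem}\label{def}
Let $F$ be smooth near a block $N$ and descend at each point of $\partial N\cap F^{-1}[b_1,b_2]$.
\begin{itemize}
\item[$(i)$] If $F$ has no critical value in $[b_1,b_2]$, then $F^{b_1}$ is a deformation retract of $F^{b_2}$.
\item[$(ii)$] Let $F$ be a reduced function and $b_1,b_2$ regular values. Then $F$ has finitely many critical values in $[b_1,b_2]$. If there is just one, $c$, with critical set $K$, then $H_*(F^{b_2},F^{b_1})\cong H_*(F^c,F^c\setminus K)$. In general, if $H_*(F^{b_2},F^{b_1})\neq0$, then $H_*(F^c,F^c\setminus K)\ne0$ for some critical value $c\in(b_1,b_2)$ and its critical set $K$.
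\end{itemize}
\end{lem}

\begin{proof}
A descent direction can be perturbed so as to point strictly inward. A partition of unity then gives a smooth vector field $X$ on $F^{-1}[b_1,b_2]$ that points strictly inward on $\partial N$, equals $-\nabla F$ near the critical points, and has $dF(X)<0$ elsewhere. Its flow stays in $N$, which proves $(i)$.

The critical points in $F^{-1}[b_1,b_2]$ form a compact subset of $\Int N$, on which $F$ is locally constant by \eqref{Loj}. So there are finitely many critical values. Suppose $c$ is the only one. By \eqref{Loj}, a trajectory starting at a point $z$ near $K$ with $F(z)>c$ has length at most $C(F(z)-c)^\theta$ while it is above the level $c$. The flow stopped at that level thus extends continuously to infinite time, and $F^c$ is a deformation retract of $F^{b_2}$. The flow also deforms $F^c\setminus K$ onto $F^{b_1}$. This gives the isomorphism. The last assertion follows from the exact sequences of triples.
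\end{proof}

\begin{lem}\label{nbd}
Consider an essential reduction at level $c$. There are arbitrarily small compact neighborhoods $N$ of $K$ with smooth boundary, and for each of them a number $\tau>0$, such that $F|_{\partial N}$ has no critical point with $|F-c|\le\tau$. The pairs $(F^{c+\sigma},F^{c-\sigma'})$, $0<\sigma,\sigma'\le\tau$, have nonzero homology, and inclusions between them induce isomorphisms. For $\sigma'<\tau$ one may replace $F^{c-\sigma'}$ by $\{F<c-\sigma'\}$.
\end{lem}

\begin{proof}
Let $\varrho\ge0$ be a smooth function with zero set $K$, whose small sublevels are compact. Take $N=\{\varrho\le r\}$, where $r$ is a small regular value of $\varrho$ and of its restriction to the manifold $\{F=c\}\setminus K$. Then $d\varrho$ and $dF$ are independent on $\partial N\cap\{F=c\}$, which gives $\tau$. The rest follows from Lemma \ref{def} and excision.
\end{proof}

Ground states provide a first supply of essential reductions. Let $I=\{1\}$, $E=E_{\{1\}}$, $\mu=\beta_{11}>0$, and let $c$ be the infimum of $E$ on the Nehari manifold $\mathcal N=\{u\ne0:E'(u)u=0\}$. If
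\begin{equation}\label{aubin}
c<\cS^2/(4\mu),
\end{equation}
then the set $K_0$ of positive minimizers is nonempty and compact. Inequality \eqref{aubin} holds in the Dirichlet case if $h_1$ is a negative constant \cite{BN}. It holds in the closed case if $h_1$ is continuous and $h_1\le S_g/6$, unless $h_1\equiv S_g/6$ and $M$ is conformal to the round sphere \cite{Au,Sc}.

\begin{lem}\label{ground}
Under \eqref{aubin}, $E$ has an essential reduction with $\{w^z:z\in K\}=K_0$.
\end{lem}

\begin{proof}
Replace $\mu s^3$ by a smooth function $f$ with bounded derivative which agrees with it for $|s|\le1+\sup_{K_0}\|u\|_\infty$. Call $\widetilde E$ the new energy and fix $\Lambda>\sup|f'|$. Let $\Pi$ be the $L^2$ projection onto the span of the eigenfunctions of $-\Delta+h_1$ with eigenvalue at most $2\Lambda$. For $z$ in this span put $\Phi(z,u)=\frac\Lambda2\|\Pi u-z\|_2^2$. Then (R1) and (R3) hold, and $\widetilde E+\Phi(z,\cdot)$ is uniformly convex. Its minimizer $w^z$ depends continuously on $z$ in $C^1(\overline M)$, and $w^{\Pi u}=u$ for $u\in K_0$.

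Let $P$ be a small neighborhood of $K=\Pi K_0$. For $z\in P$, the function $w^z$ is positive and the truncation is inactive. So (R2) holds, and $w^z$ is smooth in $z$ by the implicit function theorem. By \eqref{Loj}, critical points of $F$ near $K$ have level $c$, hence lie in $K$.

If $F(z)\le c$ and $w^z\in\mathcal N$, then $\Phi(z,w^z)=0$ and $w^z\in K_0$, so $z\in K$. Hence the sign of $E'(w^z)w^z$ is locally constant on $F^c\setminus K$. Fix $u\in K_0$ and let $z_s=\Pi(su)$, with $s$ near $1$. For $s\ne1$, convexity gives
\[
E\le\widetilde E+\Phi(z_s,\cdot)\le E(su)<c
\]
on the segment from $su$ to $w^{z_s}$. Therefore $F(z_s)<c$, the segment misses $\mathcal N$, and $E'(w^{z_s})w^{z_s}$ has the sign of $1-s$. The path $z_s$ lies in $F^c$ and joins different components of $F^c\setminus K$. Thus $H_1(F^c,F^c\setminus K)\ne0$.
\end{proof}

\section{A finite-dimensional reduction}

Let $I,J\subset\{1,\dots,m\}$ be disjoint, with $J\ne\emptyset$. We write $u$ for the components in $I$ and $v$ for those in $J$. Suppose that $E_I$ has an essential reduction $(P,\Phi_0,u^z)$, with reduced function $F_0$, critical set $K$ and level $c_0$. We assume:

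\smallskip
\noindent$(H_1)$ \ $\beta_{il}\le0$ for $i\in I$, $l\in J$. The matrix $(\beta_{ll'})_{l,l'\in J}$ is invertible and has positive entries, and there is $\xi\in(0,\infty)^J$ with $\sum_{l'\in J}\beta_{ll'}\xi_{l'}^2=1$ for all $l\in J$.
\smallskip

\noindent When $J=\{l\}$, the second sentence just says $\beta_{ll}>0$. Put $c_\infty=|\xi|^2\cS^2/4$ and
\[
W_l(u)=h_l+\sum_{i\in I}|\beta_{il}|u_i^2,\qquad
\cV^z=\sum_{l\in J}\xi_l^2\Big(W_l(u^z)-\frac{S_g}6\Big).
\]
\noindent$(H_2)$ \ $\inf_{z\in K}\cV^z>0$ on a set of positive measure. In the Dirichlet case, $\sup_{z\in K}\cV^z$ is moreover bounded above by a negative constant near $\partial M$.

\begin{thm}\label{key}
Assume $(H_1)$ and $(H_2)$. For every large integer $k$, the functional $E_{I\cup J}$ has an essential reduction at a level $c_0+kc_\infty+o(1)$, where $o(1)\to0$ as $k\to\infty$.
\end{thm}

The proof occupies this section and the next, and ends in Section 5.

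\medskip
\noindent\textbf{Parameters.} Fix $N$ and $\tau$ as in Lemma \ref{nbd}. Take $N$ so small that $u^z$ is positive for $z\in N$ and $(H_2)$ holds with $N$ in place of $K$. In the closed case let $M_0=M$, $M_1=\emptyset$, and let $\delta>0$ be less than the injectivity radius. In the Dirichlet case choose $\delta$ so small that $\cV^z\le-\delta$ within distance $4\delta$ of $\partial M$, for all $z\in N$, and that
\[
M_0=\{\dist(\cdot,\partial M)\ge2\delta\}
\]
has smooth boundary; put $M_1=\{2\delta\le\dist(\cdot,\partial M)\le3\delta\}$.

Embed $M$ in a Euclidean space and let $\Theta(y)=\sum_{j\ne j'}|y_j-y_{j'}|^{-2}$ for $y\in M_0^k$. Choose $\Theta_k\in[k^8,2k^8]$ which is a regular value of $\Theta$ on every face of $M_0^k$. For constants $0<a<1<A$, to be fixed in Section 5, set
\[
Y=\{y\in M_0^k:\Theta(y)\le\Theta_k\},\qquad
\Sigma=\{\nu\in[e^{-Ak},e^{-ak}]^k:\nu_j\le k^2\nu_{j'}\ \text{for all }j,j'\},
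\]
and $\cD=Y\times\Sigma$. Then $N\times\cD$ is a block. For $q=(y,\nu)\in\cD$ write
\[
\eps=\max_j\nu_j,\qquad t=\log(1/\eps)\in[ak,Ak],\qquad d_j=d(\cdot,y_j),\qquad d_{jj'}=d(y_j,y_{j'}).
\]
\emph{All statements below hold for $k\ge k_0(a,A)$, and constants $C$ do not depend on $a,A,k,z,q$.} We write $\tO(\eps^p)$ for a quantity bounded by $k^C\eps^p$. Note that $t\le\log(1/\nu_j)\le2t\le k^2$ and $d_{jj'}\ge C^{-1}k^{-4}$.

\medskip
\noindent\textbf{Bubbles.} Let $U=\sqrt8/(1+|x|^2)$, so that $-\Delta U=U^3$ in $\R^4$. Let $\chi$ be a smooth nonincreasing cut-off, equal to $1$ near $0$ and supported in $[0,\delta)$. Put
\[
\overline U_j=\frac{\nu_j}{\nu_j^2+d_j^2},\qquad U_j=\sqrt8\,\chi(d_j)\overline U_j,\qquad v^0=\xi\sum_{j=1}^kU_j .
\]
Let $X_{j0}=\nu_j\partial_{\nu_j}$, and let $X_{j1},\dots,X_{j4}$ be $\nu_j$ times a local orthonormal frame in the variable $y_j$. Set $Z_{j\alpha}=X_{j\alpha}U_j$ and $Z_j=Z_{j0}$. The functions $Z_{j\alpha}$ and $X_{j\alpha'}Z_{j\alpha}$ are $O(\overline U_j)$. Since $\Delta d_j=3/d_j+O(d_j)$, direct computation gives
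\begin{gather}
-\Delta U_j=U_j^3+O(\overline U_j),\qquad -\Delta Z_j=3U_j^2Z_j+O(\overline U_j),\label{eqU}\\
\|\overline U_j\|_{4/3}+\|\overline U_j^2\|_{4/3}+\|\overline U_j^3\|_1\le C\nu_j,\qquad \|\overline U_j\|_2^2\le Ct\nu_j^2,\qquad\|\overline U_j\|_4\le C.\label{intU}
\end{gather}
The balls $B_j=B(y_j,k^{-5})$ have disjoint doubles, and $\overline U_j=\tO(\eps)$ outside $B_j$. Define
\[
\gamma_{j\alpha}(q,v)=\int_MU_j^2Z_{j\alpha}\,(\xi\cdot v-|\xi|^2U_j),\qquad \Phi_1(q,v)=\frac12\sum_{j=1}^k\sum_{\alpha=0}^4\gamma_{j\alpha}^2 .
\]
The function $\Phi_1$ does not depend on the frames. For $W=(W_l)_{l\in J}$, let $E^W$ be $E_J$ with $h_l$ replaced by $W_l$. Then $E_{I\cup J}(u,v)=E_I(u)+E^{W(u)}(v)$. We consider
\[
\cE(u,v)=E_{I\cup J}(u,v)+\Phi_0(z,u)+\Phi_1(q,v).
\]

\begin{lem}\label{lin}
The Hessian of $\cE$ at $(u^z,v^0)$ has an inverse of norm at most $C$. For each fixed $C_0$, the same holds for the Hessian of $E^W+\Phi_1$ at $v^0$, uniformly for $h_l\le W_l\le C_0$.
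\end{lem}

\begin{proof}
We prove the first statement; for the second, omit the variable $u$. Let $\cA_0$ be the direct sum of the Hessian of $E_I+\Phi_0$ at $u^z$ and the operators $-\Delta+W_l(u^z)$. It has a uniformly bounded inverse. It is the sum of $-\Delta$, a bounded matrix potential and an integral operator with bounded kernel. Since $\|v^0\|_2$ and $\|U_jU_{j'}\|_2$, $j\neq j'$, are $\tO(\eps)$, the Hessian differs by $\tO(\eps)$ from $\cA=\cA_0+\sum_j\cA_j$, where $\cA_j$ is the quadratic form
\[
(\varphi,\psi)\mapsto\int U_j^2\Big(\sum_{i\in I}\vartheta_i\varphi_i^2-\psi\cdot(\mathrm{Id}+2\mathbf B)\psi\Big)+\sum_\alpha\Big(\int U_j^2Z_{j\alpha}\,\xi\cdot\psi\Big)^2 .
\]
Here $\vartheta_i=\sum_l|\beta_{il}|\xi_l^2\ge0$ and $\mathbf B=(\beta_{ll'}\xi_l\xi_{l'})$. As $\cA$ is symmetric, it suffices to prove $\|f\|\le C\|\cA f\|$.

Let $\cA_j^\infty$ be $-\Delta+\cA_j$ on $D^{1,2}(\R^4)^{I\cup J}$, formed with the flat metric and without cut-off. Up to scaling it is a fixed operator, and we claim that it is invertible. The $\varphi$ block is coercive. The matrix $\mathbf B$ is invertible, has positive entries and satisfies $\mathbf B\xi=\xi$. By the Perron--Frobenius theorem, $\mathrm{Id}+2\mathbf B$ has the simple eigenvalue $3$, and its other eigenvalues lie in $(-1,3)\setminus\{1\}$. The eigenvalues of $-\Delta\psi=\kappa U^2\psi$ are $1,3,6,\dots$, and the eigenspace of $3$ is spanned by the five parameter derivatives of $U$ (see \cite{BE}). So, without the last sum, the kernel is spanned by the $\xi Z_{j\alpha}$. The last sum is positive definite on this kernel and vanishes on its orthogonal complement. The claim follows from the Fredholm alternative.

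Choose cut-offs $\chi_j$, functions of $\log d_j/\log\eps$, equal to $1$ for $d_j\le\eps^{1/2}$ and to $0$ for $d_j\ge\eps^{1/4}$. Put $\chi_0=1-\sum_{j\ge1}\chi_j$. Then
\[
\|\nabla\chi_j\|_4\le Ct^{-3/4}\quad(j\ge1),\qquad\|\nabla\chi_0\|_4\le Ck^{1/4}t^{-3/4}=o(1).
\]
Moving a cut-off $\chi_j$ from one argument of the Dirichlet form to the other costs $\int\nabla\chi_j\cdot(g\nabla f-f\nabla g)$, which is at most $C\|\nabla\chi_j\|_4\|f\|\|g\|$. In normal coordinates at $y_j$ we therefore have
\[
\cA[f,\chi_jg]=\cA_j^\infty[\chi_jf,g]+O(t^{-3/4})\|f\|\|g\|,\qquad
\cA[f,\chi_0g]=\cA_0[\chi_0f,g]+o(1)\|f\|\|g\| .
\]
Indeed, the remaining errors come from the metric and the lower order part of $\cA_0$ on balls of radius $\eps^{1/4}$, and from the bubbles at distance at least $\eps^{1/2}$ from their centers. They are all $\tO(\eps^{1/2})\|f\|\|g\|$.

By invertibility, for each $j\ge0$ there is $g_j$ with $\|g_j\|\le C\|\chi_jf\|$ for which the main term above equals $\|\chi_jf\|^2$. Let $s^2=\sum_{j\ge0}\|\chi_jf\|^2$. The $\chi_j$ with $j\ge1$ have disjoint supports, so $\|f\|\le Cs$ and $\|\sum_{j\ge0}\chi_jg_j\|\le Cs$. Testing $\cA f$ with this sum gives
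\[
s^2\le Cs\|\cA f\|+\big(o(1)+Ck^{1/2}t^{-3/4}\big)s\|f\| .
\]
Since $t\ge ak$, the last term is $o(s^2)$, and the lemma follows.
\end{proof}

\begin{lem}\label{red}
For $(z,q)$ near $N\times\cD$, the functional $\cE$ has a unique critical point $(u,v)$ within distance $\eps^{1/2}$ of $(u^z,v^0)$. It satisfies
\begin{equation}\label{close}
\|u-u^z\|+\|v-v^0\|=\tO(\eps),\qquad\|u\|_\infty\le C .
\end{equation}
Together with $\Phi=\Phi_0+\Phi_1$, it defines a reduction of $E_{I\cup J}$. At critical points of the reduced function, $(u,v)$ is positive.
\end{lem}

\begin{proof}
By \eqref{eqU} and \eqref{intU}, $\|\cE'(u^z,v^0)\|=\tO(\eps)$. The third derivative of $\cE$ is bounded by $k^C$ on the unit ball around this point. Lemma \ref{lin} and the contraction principle give existence, uniqueness, nondegeneracy and the first estimate. Smoothness follows from the implicit function theorem.

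In the equation for $u_i$, the coupling with $v$ is the nonnegative potential $\sum_l|\beta_{il}|v_l^2$. By Kato's inequality, $f=\sum_i|u_i|$ therefore satisfies
\[
-\Delta f\le C(1+|u-u^z|^2)f+C .
\]
As $|u-u^z|^2$ is small in $L^2$, the Brezis--Kato argument bounds $f$ in $L^8$. Moser iteration then bounds it in $L^\infty$.

Property (R1) is clear. Property (R3) for $\Phi_0$ persists, because $N$ is compact and $u$ is close to $u^z$. For $\Phi_1$, differentiating at fixed $v$ gives
\begin{equation}\label{gram}
X_{j\alpha'}\gamma_{j\alpha}=-|\xi|^2\int U_j^2Z_{j\alpha}Z_{j\alpha'}+O(\|v-v^0\|)+\tO(\eps^2).
\end{equation}
The $5\times5$ matrix of these integrals tends to a positive definite one. Hence $\sum_\alpha\gamma_{j\alpha}^2\le C\sum_{\alpha}(X_{j\alpha}\Phi_1)^2$, which gives (R3).

At a critical point of the reduced function, $(u,v)$ solves the system. Testing with $u_i^-$ gives
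\[
\|u_i^-\|^2\le C\int(u_i^-)^2\le C|\{u_i<0\}|^{1/2}\|u_i^-\|^2 .
\]
The measure of $\{u_i<0\}$ tends to zero uniformly, since the $u^z$ form a compact family of positive functions. So $u_i\ge0$. On $\{v_l<0\}$ we have $|v^0|\le C|v-v^0|$, and thus $|v|\le C|v-v^0|$. Testing with $v_l^-$ gives $\|v_l^-\|^2\le C\|v-v^0\|_4^2\|v_l^-\|^2$, so $v_l\ge0$. No component vanishes identically, by \eqref{close}, and the strong maximum principle applies.
\end{proof}

\section{Main tools and basic estimates}

Write the reduced function of Lemma \ref{red} as
\[
F(z,q)=F_0(z)+kc_\infty+R(z,q),
\]
and put $G=E_I+\Phi_0(z,\cdot)$ and $\varphi=u-u^z$. We first show that the old components contribute little to $R$.

\begin{lem}\label{old}
We have
\[
\int|\varphi|U_j^2\le C\nu_j^2\log k,\qquad |G(u)-G(u^z)|\le C|\nu|^2\log k,\qquad|\nabla_zR|=\tO(\eps^2).
\]
\end{lem}

\begin{proof}
Split the first integral at $d_j=k^p\nu_j$. Since $\|\varphi\|_\infty\le C$, the inner part is at most $Cp\,\nu_j^2\log k$. By H\"older's inequality the outer part is at most $C\|\varphi\|k^{-p}\nu_j$. This is less than $\nu_j^2$ for a fixed large $p$, by \eqref{close} and $\eps\le k^2\nu_j$.

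The equation for $u$ gives $|G'(u)f|\le C\int|v|^2|f|$. Since $G'(u^z)=0$,
\[
|G(u)-G(u^z)|\le\tfrac12|G'(u)\varphi|+C\|\varphi\|^3\le C\sum_j\int|\varphi|U_j^2+\tO(\eps^3),
\]
which is the second estimate.

Let $\|\zeta\|_\infty\le1$ and solve $G''(u^z)f=\zeta$. Then $\|f\|+\|f\|_\infty\le C$, and
\[
\int\zeta\cdot\varphi=G'(u)f+O(\|\varphi\|^2)=O(\|v\|_2^2+\|\varphi\|^2)=\tO(\eps^2).
\]
So $\|\varphi\|_1=\tO(\eps^2)$. By \eqref{env} and (R1), $|\nabla_zR|=|\nabla_z\Phi_0(z,u)-\nabla_z\Phi_0(z,u^z)|\le C\|\varphi\|_1$.
\end{proof}

The self-energy of the $j$-th bubble is $D_j=\int_M\cV^zU_j^2$.

\begin{lem}\label{exp}
There are numbers $T_j$, lying between $C^{-1}$ and $C$ times $\nu_j\sum_{j'\ne j}\nu_{j'}d_{jj'}^{-2}$, such that
\begin{align}
R&=\frac12\sum_j(D_j-T_j)+O(|\nu|^2\log k),\label{E0}\\
\nu_j\partial_{\nu_j}R&=D_j-T_j+O(\nu_j^2\log k).\label{E1}
\end{align}
\end{lem}

\begin{proof}
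Fix $(z,q)$ and freeze the potentials $W=W(u)$. By \eqref{close}, $h_l\le W_l\le C_0$ for a fixed $C_0$, and $v$ is a critical point of $E^W+\Phi_1$. Let $\cG_l=(-\Delta+W_l)^{-1}$. By the maximum principle, its kernel lies between the Green functions of $-\Delta+C_0$ and $-\Delta+h_l$. So it is at most $Cd^{-2}$ everywhere, and at least $C^{-1}d^{-2}$ when both points are within distance $\delta$ of $M_0$.

\smallskip
\emph{Step 1: a better approximation.} By \eqref{eqU}, $r_{lj}=(-\Delta+W_l)U_j-U_j^3$ is $O(\overline U_j)$. Put
\[
P_{lj}=\cG_lU_j^3=U_j-\cG_lr_{lj},\qquad \bar v_l=\xi_l\sum_jP_{lj},\qquad\rho_j=\bar v-\xi U_j .
\]
We have $\|\cG_lr_{lj}\|\le C\nu_j$ and $\|\cG_lr_{lj}\|_\infty\le Ct\nu_j$. Hence $\|\bar v-v^0\|=\tO(\eps)$, $\rho_j=\tO(\eps)$ on $B_j$, and $\bar v=\tO(\eps)$ outside the balls $B_j$.

Let $Q(v)=\frac14\sum_{l,l'\in J}\beta_{ll'}v_l^2v_{l'}^2$. Then $Q(\xi)=|\xi|^2/4$, $\nabla Q(\xi)=\xi$ and $D^2Q(\xi)\xi=3\xi$. Now $(E^W)'(\bar v)=\xi\sum_jU_j^3-\nabla Q(\bar v)$. This function is $\tO(\eps^3)$ outside the balls, and on $B_j$ it equals
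\begin{equation}\label{resid}
-U_j^2D^2Q(\xi)\rho_j+\tO(\eps^2)U_j+\tO(\eps^3).
\end{equation}
By \eqref{intU}, its $L^{4/3}$ norm is $\tO(\eps^2)$. Also $\gamma_{j\alpha}(q,\bar v)=\tO(\eps^2)$. Lemma \ref{lin} now gives
\begin{equation}\label{better}
\|v-\bar v\|=\tO(\eps^2),\qquad\gamma_{j\alpha}(q,v)=\tO(\eps^2).
\end{equation}

\emph{Step 2: two integrals.} Let $f$ be $U_j^3$ or $3U_j^2Z_j$. We claim that in both cases
\begin{equation}\label{two}
\int f\,\xi\cdot\rho_j=T_j-D_j+O(\nu_j^2\log k),\qquad
T_j:=\nu_j\Big(\int_{\R^4}U^3\Big)\sum_l\xi_l^2\sum_{j'\ne j}P_{lj'}(y_j).
\end{equation}
The Green function bounds show that $P_{lj'}(y_j)$ is comparable to $\nu_{j'}d_{jj'}^{-2}$, so $T_j$ has the stated size. Note that
\[
\xi\cdot\rho_j=\sum_l\xi_l^2\Big(\sum_{j'\ne j}P_{lj'}-\cG_lr_{lj}\Big).
\]
For $j'\neq j$, interior estimates on $2B_j$ give $|\nabla P_{lj'}|=\tO(\eps)$ on $B_j$. Moreover $\int f=\nu_j\int_{\R^4}U^3+O(\nu_j^2)$, $\int|f|d_j\le C\nu_j^2$, and $f=\tO(\eps^3)$ outside $B_j$. So the terms $P_{lj'}$ contribute $T_j+\tO(\eps^3)$.

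By \eqref{eqU}, $\cG_lf$ equals $U_j$ or $Z_j$ up to an error of norm at most $C\nu_j$ in $H$. Since $\|r_{lj}\|_{4/3}\le C\nu_j$ and $\int\overline U_j|U_j-Z_j|\le C\nu_j^2$, we get
\[
\int f\,\cG_lr_{lj}=\int U_jr_{lj}+O(\nu_j^2)=\int\big(|\nabla U_j|^2+W_lU_j^2-U_j^4\big)+O(\nu_j^2).
\]
The mean of the volume density on the sphere $d_j=r$ is $1-S_g(y_j)r^2/24+O(r^3)$. This gives Aubin's expansions
\[
\int\Big(|\nabla U_j|^2+\frac{S_g}6U_j^2\Big)=\cS^2+O(\nu_j^2),\qquad\int U_j^4=\cS^2+O(\nu_j^2).
\]
Hence $\int f\,\cG_lr_{lj}=\int(W_l-S_g/6)U_j^2+O(\nu_j^2)$. By Lemma \ref{old}, replacing $W_l(u)$ by $W_l(u^z)$ costs $O(\nu_j^2\log k)$. As $\tO(\eps^3)\le\nu_j^2$, this proves \eqref{two}.

\smallskip
\emph{Step 3: the energy.} The quadratic part of $E^W(\bar v)$ is $\frac12\sum_j\int U_j^3\,\xi\cdot\bar v$. Expanding $Q$ on each $B_j$ gives
\[
\int Q(\bar v)=\sum_j\int\Big(\frac{|\xi|^2}4U_j^4+U_j^3\,\xi\cdot\rho_j\Big)+\tO(\eps^3).
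\]
With \eqref{better}, we obtain
\[
(E^W+\Phi_1)(v)=E^W(\bar v)+\tO(\eps^3)=\sum_j\int\Big(\frac{|\xi|^2}4U_j^4-\frac12U_j^3\,\xi\cdot\rho_j\Big)+\tO(\eps^3).
\]
Since $F=G(u)+(E^W+\Phi_1)(v)$, estimate \eqref{E0} follows from \eqref{two} and Lemma \ref{old}.

\smallskip
\emph{Step 4: the derivative.} By \eqref{env}, \eqref{gram} and \eqref{better},
\[
\nu_j\partial_{\nu_j}R=X_{j0}\Phi_1=-\partial_v\Phi_1[\xi Z_j]+\tO(\eps^3)=(E^W)'(v)[\xi Z_j]+\tO(\eps^3).
\]
By \eqref{eqU} and $\|\bar v-v^0\|=\tO(\eps)$, we have $\|(E^W)''(\bar v)\,\xi Z_j\|=\tO(\eps)$. So, by \eqref{better}, we may replace $v$ by $\bar v$ with an error $\tO(\eps^3)$. Then \eqref{resid} gives
\[
\nu_j\partial_{\nu_j}R=-3\int U_j^2Z_j\,\xi\cdot\rho_j+\tO(\eps^3),
\]
and \eqref{E1} follows from \eqref{two}.
\end{proof}

\begin{lem}\label{self}
Always $|D_j|\le Ct\nu_j^2$. If $y_j\in M_1$, then $D_j\le-C^{-1}t\nu_j^2$. There is $y^0\in\Int Y$, independent of $z$ and $\nu$, at which
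\[
D_j\ge C^{-1}t\nu_j^2,\qquad\sum_{j'\ne j}d_{jj'}^{-2}\le Ck\qquad\text{for all }j.
\]
\end{lem}

\begin{proof}
The first two assertions follow from the fact that $\int U_j^2$ is comparable to $t\nu_j^2$. Let $\cV_*=\inf_{z\in N}\cV^z$. By $(H_2)$ and the theorems of Lebesgue and Egorov, there are $r_0>0$ and a set $M_+\subset\Int M_0$ of positive measure such that
\[
\int_{B(x,r)}\cV_*\ge C^{-1}r^4\qquad\text{for }x\in M_+,\ r\le r_0 .
\]
The function $U_j^2$ is radial and nonincreasing. Integrating over its level sets, we find for $y_j\in M_+$
\[
D_j\ge C^{-1}\nu_j^2\int_{\nu_j}^{r_0}\frac{dr}r-C\nu_j^2\ge C^{-1}t\nu_j^2 .
\]
By volume comparison we can choose successively $k$ points of $M_+$ at mutual distances at least $C^{-1}k^{-1/4}$. Comparing sums with integrals over disjoint balls gives $\sum_{j'\ne j}d_{jj'}^{-2}\le Ck\int_Md_j^{-2}\le Ck$. In particular $\Theta(y^0)\le Ck^2<\Theta_k$.
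\end{proof}

\section{Proof of main results}

\begin{proof}[Proof of Theorem \ref{key}]
Since $\log k=o(t)$ and distances are bounded, Lemmas \ref{exp} and \ref{self} give $|R|=\tO(\eps^2)$ and, for some $C_1\geq1$,
\begin{align}
R&\le C_1t\sum_{y_j\notin M_1}\nu_j^2-C_1^{-1}t\sum_{y_j\in M_1}\nu_j^2-C_1^{-1}\sum_{j\ne j'}\nu_j\nu_{j'}(1+d_{jj'}^{-2}),\label{up}\\
\partial_{\nu_j}R&\le C_1t\nu_j-C_1^{-1}\sum_{j'\ne j}\nu_{j'},\qquad\text{and}\qquad\partial_{\nu_j}R<0\ \text{ if }y_j\in M_1,\label{der}\\
R&\ge(C_1^{-1}t-C_1k)|\nu|^2\qquad\text{if }y=y^0.\label{down}
\end{align}
The constant $C_1$ does not depend on $a,A$. We fix $a=1/(4C_1^2)$ and $A=4C_1^2$, and put
\[
\sigma=e^{-Ak},\qquad\bar\sigma=e^{-ak},\qquad B=\{(y^0,\nu)\in\cD:\eps=\sigma^{1/2}\}.
\]
For large $k$ we have $|R|\le\bar\sigma/2$ everywhere, and $R\ge5\sigma$ on $N\times B$ by \eqref{down}.

Call a point $(z,q)$ \emph{low} if $R\le-\eps^2$ or $\eps\le k^2\sigma$. In both cases
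\begin{equation}\label{low}
R\le\sigma-\eps^2 .
\end{equation}
The following points are low.
\begin{itemize}
\item Those with $\min_j\nu_j=\sigma$, by the definition of $\Sigma$.
\item Those with $\Theta(y)=\Theta_k$, because \eqref{up} gives $R\le(C_1Ak^2-C^{-1}k^4)\eps^2$.
\item Those with all $\nu_j=\bar\sigma$, by \eqref{up} and the choice of $a$.
\end{itemize}
Let $\bar F=F_0+R=F-kc_\infty$. By Sard's theorem, choose regular values of $\bar F$
\[
b_1\in(c_0+2\sigma,c_0+3\sigma),\qquad b_2\in(c_0+\bar\sigma,c_0+2\bar\sigma).
\]

\emph{Step 1: $\bar F$ descends at every boundary point of $N\times\cD$ with $b_1\le\bar F\le b_2$.} At such a point $|F_0-c_0|\le3\bar\sigma<\tau$. If $z\in\partial N$, the gradient of $F_0|_{\partial N}$ is bounded away from zero, while $\nabla_zR=o(1)$. So there is a descent direction tangent to $\partial N$. From now on let $z\in\Int N$.

Suppose the point is low. Then $F_0-c_0\ge2\sigma-R\ge\eps^2$ by \eqref{low}, which is impossible if $I=\emptyset$. If $I\neq\emptyset$, then \eqref{Loj} holds for $F_0$ on all of $N$ by compactness, with a fixed $\theta>0$. By Lemma \ref{old},
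\[
|\nabla F_0|\ge C^{-1}\eps^{2-2\theta}>k^C\eps^2\ge|\nabla_zR| .
\]
So $-\nabla_z\bar F$ is a descent direction.

Suppose the point is not low and $\nu\in\partial\Sigma$. Let $\nu_j$ be the smallest coordinate. Then $\nu_j<\bar\sigma$, so increasing $\nu_j$ respects the constraints. Either $\nu_j=k^{-2}\eps$ or $\eps=\bar\sigma$. By \eqref{der}, in these two cases respectively,
\[
\partial_{\nu_j}R\le(C_1A/k-C_1^{-1})\eps<0,\qquad\partial_{\nu_j}R\le\big(C_1ak-C_1^{-1}(k-1)\big)\nu_j<0 .
\]
The only remaining possibility is that $\nu\in\Int\Sigma$ and some $y_j$ lies in $\partial M_0\subset M_1$. Then $\partial_{\nu_j}R<0$ by \eqref{der}, and again we may increase $\nu_j$.

\smallskip
\emph{Step 2: a family that links $B$.} Choose a continuous $\omega:M_0\to[1,k]$ with $\omega=1$ outside $M_1$ and $\omega=k$ on $\partial M_0$. In the closed case $\omega\equiv1$. Let $\cQ=Y\times[k\sigma,\bar\sigma]$, a compact topological manifold with boundary, and define $\iota:\cQ\to\cD$ by
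\[
\iota(y,\eps)=\big(y,\ s\,\omega(y_1),\dots,s\,\omega(y_k)\big),\qquad s=\eps/\max_j\omega(y_j).
\]
We claim that $N\times\iota(\partial\cQ)$ consists of low points. This is known where $\Theta=\Theta_k$ or $\eps=k\sigma$. In general, \eqref{up} gives
\[
R\le C_1tks^2-C_1^{-1}k(k-1)s^2-C_1^{-1}t\sum_{y_j\in M_1}\nu_j^2 .
\]
If $\eps=\bar\sigma$, then $t=ak$ and $R\le-s^2-\sum_{y_j\in M_1}\nu_j^2\le-\eps^2$. If some $y_j\in\partial M_0$, then $\eps=\nu_j=ks$ and $R\le t(C_1/k-C_1^{-1})\eps^2\le-\eps^2$. This proves the claim.

The map $\pi(y,\nu)=(y,\max_j\nu_j)$ from $\cD$ to $Y\times\R$ satisfies $\pi\circ\iota=\mathrm{id}$. Moreover $B=\pi^{-1}(p)$, where $p=(y^0,\sigma^{1/2})$ is an interior point of $\cQ$. The mod $2$ fundamental class $[\cQ]$ is nonzero in the local homology at $p$. Hence $\iota_*[\cQ]\ne0$ in $H_{4k+1}(\cD,\cD\setminus B)$.

\smallskip
\emph{Step 3: conclusion.} We have maps of pairs
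\[
(F_0^{c_0+\sigma},F_0^{c_0-\tau})\times(\cQ,\partial\cQ)\xrightarrow{\ \mathrm{id}\times\iota\ }(\bar F^{b_2},\bar F^{b_1})\subset\big(F_0^{c_0+\tau},\{F_0<c_0-\sigma\}\big)\times(\cD,\cD\setminus B).
\]
The first is well defined by $|R|\le\bar\sigma/2$, Step 2 and \eqref{low}. The inclusion holds because $|R|\le\bar\sigma/2$ everywhere and $R\ge5\sigma$ on $N\times B$.

By Lemma \ref{nbd} there is a nonzero class $\mathfrak a\in H_*(F_0^{c_0+\sigma},F_0^{c_0-\tau})$, and it remains nonzero in $H_*(F_0^{c_0+\tau},\{F_0<c_0-\sigma\})$. By the K\"unneth formula, the composition sends $\mathfrak a\times[\cQ]$ to a nonzero class. Therefore $H_*(\bar F^{b_2},\bar F^{b_1})\ne0$.

By Step 1 and Lemma \ref{def}, some critical level in $(b_1,b_2)$ has nonzero local homology. Its critical set is compact, lies in the interior of the block, and has a neighborhood containing no other critical point. The corresponding solutions are positive by Lemma \ref{red}. Restricting the reduction to this neighborhood gives an essential one.
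\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Assume \eqref{touch} and order the components as follows. If there is an exceptional index, put it first. Otherwise, put first an index with $h_i\not\equiv S_g/6$, if there is one. If all $h_i\equiv S_g/6$ and $M$ is conformal to the round sphere, the system is conformally covariant; we then solve it on the round $\R P^4$ and lift the solutions.

After this, $E_{\{1\}}$ has an essential reduction. If $h_1>S_g/6$ somewhere, this follows from Theorem \ref{key} with $I=\emptyset$. Otherwise it follows from Lemma \ref{ground}.

Suppose that $E_I$ has an essential reduction for $I=\{1,\dots,l-1\}$, and let $J=\{l\}$. Then $(H_1)$ holds with $\xi=\beta_{ll}^{-1/2}$. The functions $u_1^z$, $z\in K$, are bounded below by a positive constant, and $\beta_{1l}<0$. So $(H_2)$ holds near a point where $h_l\ge S_g/6$. Theorem \ref{key} gives an essential reduction for $I\cup J$. At the last step we let $k\to\infty$.

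If $m=2$ and \eqref{touch} fails, start from Lemma \ref{ground}. The set $K_0$ does not depend on $\beta_{12}$, so $(H_2)$ holds once $|\beta_{12}|$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Apply Lemma \ref{ground} to the first equation, and let
\[
\kappa^{-1}=\max_{x\in\overline\Omega}\ \min_{u\in K_0}u(x)^2>0 .
\]
For $J=\{2\}$ we have $\mu_2\cV^z=\lambda_2+|\beta|(u^z)^2$. If $\beta<\kappa\lambda_2$, this is positive on a fixed ball, uniformly for $z\in K$. It is less than $\lambda_2/2$ near $\partial\Omega$, since $K_0$ is compact in $C^1(\overline\Omega)$. So Theorem \ref{key} applies.
\end{proof}

We return to \eqref{S}. Stereographic projection identifies $H^1(S^4)$ with $D=D^{1,2}(\R^4)$. It turns \eqref{S} with $\lambda=0$ into \eqref{SM} on the round sphere, where $S_g/6=2$, with
\[
h_j=2+\tfrac14(1+|x|^2)^2V_j,\qquad\beta_{jj}=\mu_j,\qquad\beta_{12}=\beta .
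\]
Under $(A_1)$ and $(A_2')$ the $h_j$ are bounded and the operators are coercive. Let $\mathcal X$ be the cone of nonnegative pairs in $L^2(\R^4)^2$.

\begin{lem}\label{stab}
Let $V=(V_1,V_2)$ satisfy $(A_1)$ and $(A_2')$, and let an essential reduction be given for $\lambda=0$. If $\widetilde V\in\mathcal X$ is close enough to $V$ and $\lambda\ge0$ is small enough, then \eqref{S} with potentials $\widetilde V$ has a positive solution. Its distance in $D^2$ from $\{w^z:z\in K\}$ tends to zero as $(\widetilde V,\lambda)\to(V,0)$.
\end{lem}

\begin{proof}
Take $N,\tau$ as in Lemma \ref{nbd}, and let $\widetilde E$ be the energy for $(\widetilde V,\lambda)$. With $Q$ the quartic form of \eqref{S}, the critical points of $\widetilde E+\Phi(z,\cdot)$ are the solutions of
\[
w=\mathcal R_\lambda\cK(z,\widetilde V,w),\qquad\cK=(-\Delta)^{-1}\big(\nabla Q(w)-\widetilde Vw-\partial_w\Phi\big),\qquad\mathcal R_\lambda=(-\Delta+\lambda)^{-1}(-\Delta).
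\]
The map $\cK$ is smooth from $P\times L^2(\R^4)^2\times D^2$ to $D^2$. The Fourier multiplier $\mathcal R_\lambda$ has norm at most $1$ on $D$ and tends strongly to the identity as $\lambda\to0$. For $\lambda>0$ it maps $D$ boundedly into $H^1(\R^4)$.

The operators $\partial_w\cK(z,V,w^z)$ are compact and depend continuously on $z$. Hence $\mathcal R_\lambda\partial_w\cK\to\partial_w\cK$ in norm, and $\mathcal R_\lambda w^z\to w^z$, uniformly on $N$. By (R2) and the contraction principle there is a solution $\widetilde w^z$, smooth in $z$, which tends to $w^z$ in $D^2$ uniformly on $N$. Let $\widetilde F$ be the corresponding reduced function. From
\[
\int|\nabla\widetilde w^z|^2+\lambda|\widetilde w^z|^2=\langle\cK(z,\widetilde V,\widetilde w^z),\widetilde w^z\rangle_{D},\qquad\nabla\widetilde F(z)=(\nabla_z\Phi)(z,\widetilde w^z),
\]
we see that $\widetilde F\to F$ in $C^1(N)$.

Let $c$ be the level and $s=\tau/3$. The nonzero map $H_*(F^{c+s},F^{c-3s})\to H_*(F^{c+3s},F^{c-s})$ factors through $H_*(\widetilde F^{c+2s},\widetilde F^{c-2s})$. Also $\widetilde F$ descends on $\partial N$ between the levels $c\pm2s$. By Lemma \ref{def}$(i)$, $\widetilde F$ has an interior critical point. Such points approach $K$, and by (R3) they give solutions $\widetilde w$ of the perturbed system.

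Along any sequence $(\widetilde V,\lambda)\to(V,0)$, a subsequence of the $\widetilde w$ converges in $L^4$ to a positive solution. Hence $\int_{\{\widetilde w_j<0\}}|\widetilde w|^4\to0$. Testing with $\widetilde w_j^-$ gives
\[
\|\nabla\widetilde w_j^-\|_2^2\le C\Big(\int_{\{\widetilde w_j<0\}}|\widetilde w|^4\Big)^{1/2}\|\nabla\widetilde w_j^-\|_2^2 ,
\]
so eventually $\widetilde w_j\ge0$, and $\widetilde w_j\not\equiv0$. Finally, $-\Delta\widetilde w_j+b\,\widetilde w_j\ge0$ with $0\le b\in L^2_{\rm loc}$. The strong maximum principle for locally integrable potentials \cite{BP} gives $\widetilde w_j>0$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\beta\notin\mathcal B$ and assume $(A_1)$ and $(A_2')$. We first find essential reductions at arbitrarily high levels for $\lambda=0$.

If $\beta<0$, we may assume $V_1\not\equiv0$. Apply Theorem \ref{key} with $I=\emptyset$, $J=\{1\}$. Then apply it with $I=\{1\}$, $J=\{2\}$. In this second step $(H_2)$ holds because $\cV^z\ge|\beta|(u^z)^2/\mu_2$.

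If $\beta>0$, apply it once with $I=\emptyset$, $J=\{1,2\}$ and
\[
\xi_1^2=\frac{\beta-\mu_2}{\beta^2-\mu_1\mu_2},\qquad\xi_2^2=\frac{\beta-\mu_1}{\beta^2-\mu_1\mu_2}.
\]
These numbers are well defined and positive since $\beta\notin\mathcal B$, and $(H_2)$ follows from $(A_1)$.

Essential reductions at $n$ different levels give $n$ disjoint compact sets of solutions. Let $\mathcal O_n$ be the set of $V\in\mathcal X$ for which there is $\eta>0$ such that \eqref{S} has at least $n$ positive solutions whenever $\widetilde V\in\mathcal X$, $\|\widetilde V-V\|_2<\eta$ and $0\le\lambda<\eta$. This set is open in $\mathcal X$. By Lemma \ref{stab} it contains every pair satisfying $(A_1)$ and $(A_2')$, so it is dense. The conclusions of $a)$ hold on $\bigcap_n\mathcal O_n$. This proves $a)$ and, by Baire's theorem, $b)$.

For $c)$, we may assume $\mu_1\le\mu_2$. Take $V_2=0$ and $0\le V_1\in C_c(\R^4)$, $V_1\not\equiv0$. Suppose $(u,v)$ is a positive solution with $\lambda>0$. If $\mu_1\le\beta\le\mu_2$, test the first equation with $v$, the second with $u$, and subtract:
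\[
0<\int V_1uv=\int uv\big[(\mu_1-\beta)u^2+(\beta-\mu_2)v^2\big]\le0,
\]
a contradiction. If $\beta=0$, then $-\Delta v+\lambda v=\mu_2v^3$, and the Pohozaev identity forces $v=0$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AW} W. Ao, J. Wei, Infinitely many positive solutions for nonlinear equations with non-symmetric potentials, Calc. Var. Partial Differential Equations 51 (2014), 761--798.

\bibitem{Au} T. Aubin, \'Equations diff\'erentielles non lin\'eaires et probl\`eme de Yamabe concernant la courbure scalaire, J. Math. Pures Appl. 55 (1976), 269--296.

\bibitem{BB} A. Bahri, H. Brezis, Non-linear elliptic equations on Riemannian manifolds with the Sobolev critical exponent, in: Topics in Geometry, Birkh\"auser, 1996, 1--100.

\bibitem{BaC} A. Bahri, J.-M. Coron, On a nonlinear elliptic equation involving the critical Sobolev exponent: the effect of the topology of the domain, Comm. Pure Appl. Math. 41 (1988), 253--294.

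\bibitem{BC} V. Benci, G. Cerami, Existence of positive solutions of the equation $-\Delta u+a(x)u=u^{(N+2)/(N-2)}$ in $\R^N$, J. Funct. Anal. 88 (1990), 90--117.

\bibitem{BE} G. Bianchi, H. Egnell, A note on the Sobolev inequality, J. Funct. Anal. 100 (1991), 18--24.

\bibitem{BK} H. Brezis, T. Kato, Remarks on the Schr\"odinger operator with singular complex potentials, J. Math. Pures Appl. 58 (1979), 137--151.

\bibitem{BN} H. Brezis, L. Nirenberg, Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents, Comm. Pure Appl. Math. 36 (1983), 437--477.

\bibitem{BP} H. Brezis, A. Ponce, Remarks on the strong maximum principle, Differential Integral Equations 16 (2003), 1--12.

\bibitem{CPS} G. Cerami, D. Passaseo, S. Solimini, Infinitely many positive solutions to some scalar field equations with nonsymmetric coefficients, Comm. Pure Appl. Math. 66 (2013), 372--413.

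\bibitem{CDMP} I. Ceresa Dussel, M. Medina, A. Pistoia, Weakly competing bubbles for a critical elliptic system in higher dimensions, arXiv:2611.27737.

\bibitem{CM} H. Chen, L. Ma, Positive solutions of Yamabe-type equations with general potentials, arXiv:2610.34417.

\bibitem{CMP} H. Chen, M. Medina, A. Pistoia, Segregated solutions for a critical elliptic system with a small interspecies repulsive force, arXiv:2203.10990.

\bibitem{CWY} W. Chen, J. Wei, S. Yan, Infinitely many solutions for the Schr\"odinger equations in $\R^N$ with critical growth, J. Differential Equations 252 (2012), 2425--2447.

\bibitem{CZ} Z. Chen, W. Zou, Positive least energy solutions and phase separation for coupled Schr\"odinger equations with critical exponent, Arch. Ration. Mech. Anal. 205 (2012), 515--551.

\bibitem{CP} M. Clapp, A. Pistoia, Existence and phase separation of entire solutions to a pure critical competitive elliptic system, Calc. Var. Partial Differential Equations 57 (2018), 23.

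\bibitem{CP2} M. Clapp, A. Pistoia, Yamabe systems and optimal partitions on manifolds with symmetries, arXiv:2107.10896.

\bibitem{CPT} M. Clapp, A. Pistoia, H. Tavares, Yamabe systems, optimal partitions, and nodal solutions to the Yamabe equation, arXiv:2106.00579.

\bibitem{CS} M. Clapp, A. Szulkin, A simple variational approach to weakly coupled competitive elliptic systems, arXiv:1901.10865.

\bibitem{Da} E. N. Dancer, Degenerate critical points, homotopy indices and Morse inequalities, J. Reine Angew. Math. 350 (1984), 1--22.

\bibitem{DWW} E. N. Dancer, J. Wei, T. Weth, A priori bounds versus multiple existence of positive solutions for a nonlinear Schr\"odinger system, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 27 (2010), 953--969.

\bibitem{FM} P. Feehan, M. Maridakis, \L ojasiewicz--Simon gradient inequalities for analytic and Morse--Bott functions on Banach spaces, J. Reine Angew. Math. 765 (2020), 35--67.

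\bibitem{GLLM} L. Guo, Q. Li, X. Luo, R. Molle, Standing waves for two-component elliptic system with critical growth in $\R^4$: the attractive case, arXiv:2211.03425.

\bibitem{GLW} Y. Guo, B. Li, J. Wei, Entire nonradial solutions for non-cooperative coupled elliptic system with critical exponents in $\R^3$, J. Differential Equations 256 (2014), 3463--3495.

\bibitem{LL} H. Liu, Z. Liu, A coupled Schr\"odinger system with critical exponent, Calc. Var. Partial Differential Equations 59 (2020), 145.

\bibitem{PT} A. Pistoia, H. Tavares, Spiked solutions for Schr\"odinger systems with Sobolev critical exponent: the cases of competitive and weakly cooperative interactions, J. Fixed Point Theory Appl. 19 (2017), 407--446.

\bibitem{SS} Y. Sato, R. Suzuki, Kelvin-invariant positive solutions for critical elliptic systems with repulsive interaction, arXiv:2611.34003.

\bibitem{Sc} R. Schoen, Conformal deformation of a Riemannian metric to constant scalar curvature, J. Differential Geom. 20 (1984), 479--495.

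\bibitem{Si} L. Simon, Asymptotics for a class of non-linear evolution equations, with applications to geometric problems, Ann. of Math. 118 (1983), 525--571.

\bibitem{VW} J. V\'etois, S. Wang, Infinitely many solutions for cubic nonlinear Schr\"odinger equations in dimension four, Adv. Nonlinear Anal. 8 (2019), 715--724.

\end{thebibliography}
\end{document}
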